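# Divergence of the Q mode representations of quasipatterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weakly nonlinear calculations of quasipatterns start from $Q$ equally spaced Fourier modes and expand in a small parameter. The resulting series has long been believed to diverge, but only upper bounds on its coefficients have been available. We prove that it diverges for the cubic Swift–Hohenberg equation, for every even $Q\ge8$, and we determine the rate. The amplitude coefficients $A_n$ eventually alternate in sign, and $-A_{n+2}/A_n$ lies between two positive multiples of $(n/\log n)^{2\varphi(Q)-4}$, where $\varphi$ is Euler's function. The known Gevrey exponent is therefore optimal, although the known bound overestimates the coefficients by a superexponential factor. We also find the exact order of the small divisors for every even $Q\ge8$, and show that divergence persists for almost every coefficient of an added quadratic term.

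## 1 Introduction

A vertically vibrated layer of fluid can develop surface waves with 8-fold or 12-fold rotational order and no spatial period [1,2]. The amplitudes of these *quasipatterns* are usually calculated by modified perturbation theory [3]. For stripes, squares and hexagons this method gives a convergent series. For quasipatterns it requires division by growth rates that come arbitrarily close to zero.

The standard test case is the steady Swift–Hohenberg equation on the plane,
$$\mu U-(1+\nabla^2)^2U-U^3=0.\tag{1}$$
Let $Q\ge8$ be even, and put $\beta=3(Q-1)$ and $l=\varphi(Q)/2-1$. Thus $l=1$ for $Q=8$, 10 and 12, and $l=2$ for $Q=14$. The method produces formal series
$$U=\sum_{n\ \mathrm{odd}}\epsilon^nU_n,\qquad \alpha=\sum_{n\ \mathrm{odd}}\epsilon^nA_n,\qquad \epsilon=\sqrt{\mu/\beta}.\tag{2}$$
Here $U_1$ is the sum of $Q$ modes equally spaced on the unit circle, each $U_n$ is a trigonometric polynomial with $Q$-fold symmetry, and $\alpha$ is the amplitude of each of the original modes. We write $\|U_n\|$ for the sum of the moduli of the Fourier coefficients of $U_n$.

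Rucklidge and Rucklidge [4] showed that, for $Q=8$, 10 and 12, the smallest nonzero distance from the unit circle to a combination of $N$ wavevectors is of order $N^{-2}$. For $Q=14$ they found numerical evidence of order $N^{-4}$. They also computed the $A_n$ up to $A_{31}$, and saw the ratios of successive coefficients level off and then begin to rise. They argued that the series diverges, but left the question open.

Iooss and Rucklidge [5] extended the lower bound on the distance to all even $Q\geq 8$, with exponent $2l$, and proved the Gevrey estimate
$$\|U_n\|\le(Cn)^{2ln}.\tag{3}$$
From it they constructed approximate solutions with exponentially small residual. Braaksma, Iooss and Stolovitch [6] then proved that steady quasipatterns exist, by a Nash–Moser scheme that does not need (2) to converge. Later work treats convection [7], superposed hexagons [8] and time-dependent solutions [9]. The series is commonly called divergent in this literature, but as far as we know the description rests on the computations in [4]. A proof has to exclude cancellation among the many terms that make up $A_n$.

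Our main result is as follows. *For every even $Q\ge8$ there are constants $c,C>0$ such that, for all sufficiently large odd $n$, the coefficient $A_n$ has the sign $(-1)^{(n+1)/2}$ and*
$$c\Big(\frac n{\log n}\Big)^{4l}\le-\frac{A_{n+2}}{A_n}\le C\Big(\frac n{\log n}\Big)^{4l},\tag{4}$$
$$\Big(\frac{cn}{\log n}\Big)^{2ln}\le|A_n|\le\|U_n\|\le\Big(\frac{Cn}{\log n}\Big)^{2ln}.\tag{5}$$
*In particular, both series in (2) diverge for every $\epsilon\ne0$.*

A simple example shows where the logarithm comes from. Suppose that a mode takes $N$ steps to generate, and that each later step divides it again by $N^{-4l}$. Adding up such modes gives the formal series
$$\sum_{N\ge1}\frac{t^N}{1-N^{4l}t}=\sum_{n\ge1}t^n\sum_{N=1}^nN^{4l(n-N)},\tag{6}$$
and the inner sum is dominated by $N$ of order $n/\log n$. Repeated divisors of this kind are also expected to cause divergence of the series for lower-dimensional tori in Hamiltonian systems [10,11]. From that subject we borrow expansions in trees [10,12], and the practice, going back to Siegel [13], of counting how many divisors in a product can be small.

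In section 2 we arrange the perturbation theory around an auxiliary series with positive coefficients. Section 3 describes the modes near the unit circle. We estimate the coefficients of the auxiliary series in section 4, and compare different orders in section 5. Section 6 completes the proof, using a reversion formula from the Appendix, and draws some consequences. Remaining questions are discussed in section 7.

## 2 Perturbation theory

Throughout, $c$ and $C$ are positive constants that depend only on $Q$ and may change from line to line. We regard wavevectors as complex numbers. Let $K$ be the set of $Q$th roots of unity, $\Gamma$ the additive group that they generate, and $K+K$ the set of sums of two of them. Since $Q$ is even, $K=-K$.

Write $u=U_1=\sum_{k\in K}e^{ik\cdot x}$, and let $[V]_k$ be the coefficient of $e^{ik\cdot x}$ in $V$. The operator $\mathcal D=(1+\nabla^2)^2$ multiplies this coefficient by
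$$D(k)=(|k|^2-1)^2.$$
On $\Gamma$, this vanishes only at the points of $K$ (see section 3). Four unit vectors with zero sum form two opposite pairs, so $[u^3]_1=3Q-3=\beta$.

The symmetric formal solution (2) with wavevectors in $\Gamma$ is unique [5, Theorem 5.1], so we may compute it in any convenient way. Put $U=\alpha(u+W)$, where $W$ has no modes in $K$, and set
$$z=-\alpha^2,\qquad y=Qz+\mu/3.$$
By symmetry, the components of (1) on the unit circle reduce to one solvability condition,
$$-\mu=\beta z+G,\qquad G=z\,[(u+W)^3-u^3]_1.\tag{7}$$
If $P$ removes the modes in $K$, the remaining components are
$$\mathcal DW=3yW+zP\big(u^3+3(u^2-Q)W+3uW^2+W^3\big).\tag{8}$$

For the moment, treat $z$ and $y$ as independent. Then (8) determines $W(z,y)$ recursively as a power series without constant term. The mean of $u^2$ is $Q$, so $u^2-Q$ has non-negative Fourier coefficients. Consequently *all coefficients of $W(z,y)$ and $G(z,y)$ are non-negative*. Every term of $G$ has degree at least two.

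To return to the original parameter, put $t=-\epsilon^2$ and $g=G/t$. Equation (7) becomes
$$z=t\Big(1-\frac g\beta\Big),\qquad y=t\Big(1-\frac{Qg}\beta\Big),\qquad g=\frac{G(z,y)}t,\qquad \alpha=\epsilon\sqrt{1-\frac g\beta}.\tag{9}$$
These relations determine $g=\sum_{n\ge1}g_nt^n$ recursively. Any cancellation must come from the minus signs in (9), so we first study the series
$$h(t)=\frac{G(t,t)}t=\sum_{n\ge1}h_nt^n.\tag{10}$$
As a check, for $Q=2$ these formulae give $h_1=3/64$ and $h_2=15/4096$. Hence $A_3=1/128$ and $A_5=-13/32768$, in agreement with [4].

The terms in $h_n$ are indexed by trees. Our trees have a root with three ordered children. Every other vertex is either a *leaf*, labelled by an element of $K$, or a *node*, which has three ordered children of its own. The wavevector $k_v$ of a vertex $v$ is the sum of the labels at or below it.

Let $\mathcal T_n$ be the set of trees with $n$ nodes, none of which has its wavevector in $K$. The root is not counted as a node. The weight of a tree is
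$$w(T)=\prod_{\text{nodes }v}\frac{\omega_v}{D(k_v)},\tag{11}$$
where $\omega_v=1/Q$ if exactly two children of $v$ are leaves and their labels are opposite, and $\omega_v=1$ otherwise.

When $z=y=t$, the part of the right side of (8) that is linear in $W$ is $3tP\big((u^2-Q+1)W\big)$. The $Q$ opposite pairs in $u^2$ therefore count once in total, which accounts for $\omega_v$. Iterating (8) gives
$$h_n=\sum_{T\in\mathcal T_n,\ k_{\rm root}=1}w(T).\tag{12}$$
Likewise, let $W_{n+1}$ be the coefficient of $t^{n+1}$ in $W(t,t)$. For $k\notin K$, the coefficient $[W_{n+1}]_k$ is the sum of $\omega_{\rm root}w(T)/D(k)$ over the trees in $\mathcal T_n$ with $k_{\rm root}=k$.

A tree with $n\ge1$ nodes has $3n+4$ vertices, of which $2n+3$ are leaves. Its shape is fixed by listing, in depth-first order, which vertices are leaves. So there are at most $2^{3n+4}Q^{2n+3}\le C^n$ such trees.

## 3 Modes near the unit circle

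In this section we find how small the divisors can be, and how modes with small divisors are coupled to one another. Let $d_N$ be the smallest nonzero value of $\big||k|^2-1\big|$ among sums $k$ of at most $N$ elements of $K$, where $N\ge2$. We first show that
$$N^{-2l}\le d_N\le CN^{-2l}.\tag{13}$$
The lower bound is in [5], apart from the value of the constant. The upper bound is in [4] for $Q\le12$, and for $Q=14$ it confirms the exponent observed there.

The number $k\bar k-1$ is an algebraic integer in the real subfield of $\mathbb Q(e^{2\pi i/Q})$, which has degree $l+1$. Automorphisms of the cyclotomic field permute $K$ and commute with complex conjugation. Each conjugate of $k\bar k-1$ is therefore $|k'|^2-1$ for a conjugate $k'$ of $k$, and has modulus at most $N^2$. If $|k|\ne1$, the product of the $l+1$ conjugates is a nonzero integer, and the lower bound follows. If $|k|=1$, all conjugates of $k$ have modulus one. By Kronecker's theorem $k$ is then a root of unity in this field, so $k\in K$.

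For the upper bound we work, as in [4], on the tangent to the circle at $1$. Let $\eta_j=2\sin(2\pi j/Q)$ for $1\le j\le l+1$, so that $\pm i\eta_j\in K+K$. The ratio $\eta_j/\eta_1$ is an integer polynomial of degree $j-1$ in $2\cos(2\pi/Q)$. Hence the $\eta_j$ are rationally independent.

Given a large number $L$, consider the sums $\sum m_j\eta_j$ with integers $0\le m_j\le L/(l+1)$. There are at least $cL^{l+1}$ of them, and they are distinct points of $[-2L,2L]$. Two of them therefore differ by a number $\eta$ with $0<|\eta|\le CL^{-l}\le2$. This number is a sum of at most $L$ terms $\pm\eta_j$.

Order these terms so that, whenever possible, the next one has the opposite sign to the running total. All the partial sums then lie in $[-2,2]$. Discard the terms up to the last partial sum that vanishes. Since $D(1+is)=s^4$ for real $s$, we obtain wavevectors $k_0=1,k_1,\dots,k_b=1+i\eta$, with $1\le b\le L$, such that
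$$k_j-k_{j-1}\in K+K,\quad 0<D(k_j)\le16\quad(1\le j\le b),\qquad D(k_b)\le CL^{-4l}.\tag{14}$$
As $k_b$ is a sum of at most $2L+1$ elements of $K$, this proves (13).

We turn to the coupling. For a small constant $\delta\in(0,1)$, call $k\in\Gamma\setminus K$ *singular* if $D(k)<\delta$. We take $\delta$ small enough that no sum of three elements of $K$ is singular, and we impose one further condition.

Let $\rho$ be a third of the least distance between points of $K$. If $p,q\in K$ and $p+q\ne0$, the circles $|k|=1$ and $|k+p+q|=1$ meet only at $-p$ and $-q$. By compactness we can fix $\delta$ so that, whenever $k$ and $k+p+q$ are both singular, $k$ is within $\rho$ of $-p$ or $-q$.

Now suppose that $k$ and $k'$ are distinct singular vectors with $k'-k\in K+K$. Then $k$ is within $\rho$ of a unique point $k_*\in K$, and $k'-k\in K-k_*$. If $k''$ is related to $k$ in the same way, subtraction gives $k'-k''\in K-K=K+K$.

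We conclude that *the condition $k'-k\in K+K$ is an equivalence relation on singular vectors*. Its classes are finite, and we call them *clusters*.

## 4 Products of small divisors

Put
$$L_n=\frac n{\log(n+1)},\qquad M_n=L_n^{4l}.$$
The sequence $L_n$ is increasing, and $\sqrt{n+1}\le L_n\le n+1$. In this section we prove that, for $n\ge1$,
$$(cM_n)^n\le h_n\le\sum_{T\in\mathcal T_n}w(T)\le(CM_n)^n.\tag{15}$$

A single tree gives the lower bound. For large $n$, take the vectors (14) with $L=L_n$, so that $2b\le n$. Start with a leaf labelled $1$. Above it place nodes with the successive wavevectors
$$k_1,\dots,k_{b-1},\ \underbrace{k_b,\dots,k_b}_{n-2b+2},\ k_{b-1},\dots,k_1,$$
and finish with a root of wavevector $1$. The children of each new vertex are the previous vertex and two suitably labelled leaves. This tree has weight at least $(16Q)^{-n}(cM_n)^{n-2b+2}$, and
$$M_n^{2b}\le(n+1)^{8lL_n}=e^{8ln}.$$
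The lower bound follows for large $n$. The same construction with $b=1$ and $k_1=3$ shows that every $h_n$ is positive, which covers the remaining $n$.

For the upper bound, we show that a tree can contain very small divisors only if it also contains many that are not small. Call a node *singular* if its wavevector is singular, and *regular* otherwise. Let $R$ be the number of regular nodes. A node with three leaves as children is regular, so $R\ge1$.

A *link* is a singular node whose children are two leaves and another singular node. The singular nodes are partitioned into maximal *chains* $v_1,\dots,v_r$, in which $v_1$ is not a link and each $v_{j+1}$ is a link with child $v_j$. Chains with $r=1$ are allowed. By section 3, the wavevectors of a chain lie in one cluster.

There are at most $2R$ chains. To see this, note that the first node of a chain is of one of two kinds. It may have exactly one node among its children, that child being regular, and there are at most $R$ nodes of this kind. Otherwise it has at least two nodes among its children. Such branching nodes are fewer than the nodes with three leaves as children, so there are again at most $R$. In particular, at most $3R$ nodes are not links.

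Now take any node $v$. At most $9R$ of the leaves below it have a parent that is not a link. Group the other leaves according to the chain of their parent. The labels in each group add up to a difference of two vectors in one cluster, which lies in $K+K$. Thus $k_v$ is a sum of at most $9R+4R$ elements of $K$, and (13) gives
$$1/D(k_v)\le(13R)^{4l}.\tag{16}$$
It follows that $w(T)\le\delta^{-R}(13R)^{4l(n-R)}$.

Write $R=\xi L_n$. If $\xi\ge1$, then $\log R\ge\frac12\log(n+1)$, and so $R^{-R}\le e^{-\xi n/2}$. If $\xi\le1$, then $R^{-R}\le1\le(2e^{-\xi/2})^n$. Since there are at most $C^n$ trees, those with a given value of $R$ have total weight at most
$$C^nR^{4l(n-R)}\le\Big(C\,(\xi e^{-\xi/2})^{4l}M_n\Big)^n.\tag{17}$$
Summing over $1\le R\le n$ completes the proof of (15).

The factor $\xi e^{-\xi/2}$ tends to zero as $\xi\to0$ and as $\xi\to\infty$. Comparing (17) with the lower bound in (15), we can therefore fix constants $0<\theta<\Theta$ such that the trees violating
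$$\theta L_n\le R\le\Theta L_n\tag{18}$$
have total weight at most $n2^{-n}h_n$. For $n\ge4$ this is at most $h_n/4$.

## 5 The rate of divergence

The two sides of (15) differ by an exponential factor, which is too much to control the cancellations in (9). We therefore compare different orders directly, by inserting and deleting nodes. We shall prove that, for $n\ge1$,
$$cM_n\le h_{n+1}/h_n\le CM_n,\tag{19}$$
$$\sum_{j=1}^{n-1}h_jh_{n-j}\le Cn^{-3}h_n.\tag{20}$$
Since every $h_n$ is positive, it is enough to treat large $n$. All trees in this section have root wavevector $1$.

For the lower bound in (19), note that the trees in which every node has $1/D(k_v)\le c_1M_n$ weigh at most $(Cc_1M_n)^n$ in total. By (15), this is at most $h_n/2$ if $c_1$ is small.

In each of the other trees, list the nodes in depth-first order, with parents before children. Let $v$ be the first node at which $D(k_v)$ is least. Immediately above it insert a new node, whose children are $v$ and leaves labelled $1$ and $-1$, in that order. This multiplies the weight by at least $c_1M_n/Q$. The new node is now the first at which $D$ is least, so the operation is one-to-one. Hence $h_{n+1}\ge c_1M_nh_n/(2Q)$.

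For the upper bound, take a tree satisfying (18). At least $n-5R\ge n/2$ of its nodes are singular and not at either end of a chain. Choose such a node $v_j$, delete it together with its two leaves, and put $v_{j-1}$ in its place. Since $v_{j-1}$ and $v_{j+1}$ have wavevectors in the same cluster, we can relabel the two leaves of $v_{j+1}$ so as to preserve its wavevector. The result is a tree $T'\in\mathcal T_{n-1}$, and by (16)
$$w(T)\le Q(13R)^{4l}w(T')\le CM_nw(T').$$
To recover $(T,v_j)$ from $T'$, it suffices to know the node $v_{j+1}$, its two former labels, and the arrangement and labels of the two deleted leaves. There are at most $3Q^4n$ possibilities. Summing over the pairs $(T,v_j)$ gives
$$\frac n2\cdot\frac34h_n\le3Q^4n\cdot CM_nh_{n-1}.$$
As $M_n\le CM_{n-1}$, this proves (19).

For (20) we need to sum over chains more accurately. Given a cluster $\mathcal C$, define the symmetric matrix
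$$B_{k'k}=\frac{H_{k'k}}{\sqrt{D(k')D(k)}},\qquad H_{k'k}=3\,[u^2-Q+1]_{k'-k},\qquad k,k'\in\mathcal C.$$
Every $H_{k'k}$ is at least $3$, so every entry of $B$ exceeds $1$. Let $\Lambda_{\mathcal C}$ be the largest eigenvalue of $B$. It equals the Euclidean operator norm of $B$, and it is at least $B_{kk}=3/D(k)$ for each $k\in\mathcal C$.

Consider a link of wavevector $k'$ above a node of wavevector $k$. Summed over the arrangement and labels of its leaves, its factor in (11) is $H_{k'k}/D(k')$. Hence the chains of length $r$ that have a given first node, of wavevector $k$, and that end at $k'$, contribute a total factor of at most
$$\frac{(B^{r-1})_{k'k}}{\sqrt{D(k')D(k)}}\le\Lambda_{\mathcal C}^{\,r}.\tag{21}$$

Take a tree with $n$ nodes, $R$ of them regular, and remove all its links with their leaves, closing up the gaps. What remains is a labelled tree with at most $3R$ nodes. At each of these nodes, record how many links were removed immediately above it, and the sum of the removed labels, which lies in $K+K$. The number of possible reduced trees with such records is at most
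$$C^R\binom{n+3R}{3R}\le(Cn^3/R^3)^R.$$
These data fix the wavevectors of the regular nodes, and the length and end wavevectors of every chain. By (21), the trees with this $R$ that visit only clusters with $\Lambda_{\mathcal C}\le\Lambda$ have total weight at most
$$(Cn^3/R^3)^R\,\delta^{-R}\Lambda^{n-R}.$$

We apply this with $\Lambda$ equal to
$$\Lambda_n=e^{\theta/2}h_n^{1/n},$$
which by (15) lies between $cM_n$ and $CM_n$. If $R\ge\theta L_n$ and $n$ is large, then $Cn^3/(\delta R^3\Lambda_n)\le1/(n+1)$. The weight above is then at most
$$\Lambda_n^n(n+1)^{-\theta L_n}=e^{-\theta n/2}h_n.$$
Summing over $R$ and using (18), we find that at least half of $h_n$ comes from trees that visit a cluster with $\Lambda_{\mathcal C}>\Lambda_n$.

In each of these trees choose a node $v$ whose wavevector $k$ lies in such a cluster. Insert $r\ge2$ links immediately above $v$, in all ways that end at the wavevector $k$. The weight is multiplied in total by
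$$(B^r)_{kk}=\sum_{p,q\in\mathcal C}B_{kp}(B^{r-2})_{pq}B_{qk}\ge\sum_{p,q\in\mathcal C}(B^{r-2})_{pq}\ge\Lambda_{\mathcal C}^{\,r-2}.$$
For fixed $r$, the insertion can be undone once $v$ is known, so each new tree arises at most $n+r$ times. Thus, for large $n$ and all $r\ge2$,
$$h_{n+r}\ge\frac{\Lambda_n^{\,r-2}}{2(n+r)}\,h_n.\tag{22}$$

We can now estimate the products $h_jh_m$ with $j+m=n$. If $j\le m$, then $M_m\ge cM_n$, and (15) and (19) give
$$h_jh_m\le(C_1M_j/M_n)^j\,h_n$$
for some constant $C_1$. Fix $\gamma\in(0,\frac12)$ so that $C_1M_j/M_n\le\frac12$ whenever $j\le\gamma n$ and $n$ is large. The products with $\min(j,m)\le\gamma n$ then add up to at most
$$\frac{2C_1h_n}{M_n}\sum_{j\ge1}2^{1-j}M_j\le\frac{Ch_n}{M_n}\le Cn^{-3}h_n.$$
If both $j$ and $m$ exceed $\gamma n$, name them so that $h_m^{1/m}\ge h_j^{1/j}$. Then $\Lambda_m^j\ge e^{\theta j/2}h_j$, and (22) yields
$$h_jh_m\le2n\Lambda_m^2e^{-\theta\gamma n/2}h_n.$$
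Since $\Lambda_m\le CM_n$, the sum of these products is exponentially small compared with $h_n$. This establishes (20).

## 6 Consequences for the Swift–Hohenberg equation

We now restore the minus signs in (9). It is shown in the Appendix that, because of (20), they do not affect the leading behaviour: $g_n=h_n(1+O(n^{-2}))$, and
$$A_{2n+1}=(-1)^{n+1}\frac{h_n}{2\beta}\big(1+O(n^{-2})\big).\tag{23}$$
This gives the alternation of signs, and with (19) it gives (4). With (15) it gives the lower bound in (5), because $M_n^n$ and $(N/\log N)^{2lN}$ agree to within a factor $C^N$ when $N=2n+1$.

It remains to bound the whole of $U_{2n+1}$. By (13), (15) and the tree expansion of $W$, we have $\|W_j\|\le(CM_j)^j$. For fixed $n$, both $|g_j|$ and $\|W_j\|$ are therefore at most $X^j$ for $1\le j\le n$, where $X=CM_n$.

Up to order $t^n$, the series $z$ and $y$ in (9) are then majorised, coefficient by coefficient, by $t/(1-Xt)$. Since $W(z,y)$ has non-negative coefficients, it is majorised in norm by $Xt/(1-2Xt)$. Similarly, $\sqrt{1-g/\beta}$ is majorised by $1/(1-2Xt)$. Thus $U/\epsilon=\sqrt{1-g/\beta}\,(u+W)$ is majorised by $Q(1-2Xt)^{-2}$, and
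$$\|U_{2n+1}\|\le Q(n+1)(2X)^n\le(CM_n)^n.$$
This completes the proof of the main result. We note three consequences.

First, the exponent $2l$ in (3) cannot be lowered, but the bound itself is too large by a factor $(\log n)^{2ln}$, up to exponential factors. The Borel transform used in [5] is
$$\widehat U(\tau)=\sum_{n\ \mathrm{odd}}\beta^{-n/2}\frac{\tau^{2ln}}{(2ln)!}U_n.$$
It was shown there to be analytic in a disc, and its continuation was left open. By (5), its coefficients are at most $(C/\log n)^{2ln}$ for large $n$, so *$\widehat U$ is entire*. This also holds in the Sobolev norms of [5], since on $U_n$ they exceed our norm by at most a power of $n$.

Second, we can choose the order of truncation. The norm is submultiplicative, and $\|U_n\|\le(CL_N^{2l})^n$ for $n\le N$. For small $\mu>0$, let $N$ be the largest odd integer with $C\epsilon L_N^{2l}\le\frac12$. Then $N$ is comparable to
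$$N_*=\mu^{-1/(4l)}\log(1/\mu).$$
Substituting $\sum_{n\le N}\epsilon^nU_n$ into (1) leaves the term $\mu\epsilon^NU_N$ and at most $N^3$ cubic terms of order greater than $N$. The norm of the residual is therefore at most
$$(\mu+N^3)2^{-N}\le\exp\big(-c\,\mu^{-1/(4l)}\log(1/\mu)\big).\tag{24}$$
The estimate (3) gives this only without the logarithm.

The smallest terms of the series are of the same size as (24), up to the constant in the exponent. Indeed, beyond a fixed order we have $|A_n|\epsilon^n\ge(c\epsilon L_n^{2l})^n$. For small $\mu$, this exceeds $1$ when $n\ge1/\mu$. When $n<1/\mu$ it is at least $(cn/N_*)^{2ln}\ge e^{-CN_*}$.

Third, the divergence does not depend on the symmetry $U\to-U$. Add $\chi U^2$ to the left side of (1), and expand the parameter in powers of the amplitude, $\mu=\sum\mu_n(\chi)\alpha^n$. We claim that, *for almost every real $\chi$*,
$$\limsup_{n\to\infty}\frac{|\mu_n(\chi)|^{1/n}}{(n/\log n)^{2l}}>0,\tag{25}$$
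so that this series also diverges. The passage from one divergent example to almost all parameter values follows an idea of Ilyashenko and Pérez-Marco [14].

With $U=\alpha(u+W)$, the equation is
$$\mathcal DW-\mu(u+W)=\alpha\chi(u+W)^2-\alpha^2(u+W)^3.$$
It determines $\mu$ and $W$ as power series in $\alpha\chi$ and $\alpha^2$, so $\mu_n$ is a real polynomial of degree at most $n$. When $\chi=0$, equation (7) gives $y=z-G/3$. Hence $\tilde g=G/z$ satisfies $\tilde g=z^{-1}G\big(z,z(1-\tilde g/3)\big)$, and the Appendix shows that $|\mu_{2n+2}(0)|=|\tilde g_n|\sim h_n$. So (25) holds at $\chi=0$.

Suppose that (25) failed on a set of positive measure. By Egorov's theorem, the quotient in (25) would tend to zero uniformly on a bounded set $E$ of positive measure. Let $J$ be a bounded interval containing $E$ and $0$. The Remez inequality [15] states that
$$\sup_J|p|\le(4|J|/|E|)^n\sup_E|p|$$
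for every real polynomial $p$ of degree at most $n$. The quotient would then tend to zero at $\chi=0$ as well, which is a contradiction.

## 7 Discussion

We have shown that modified perturbation theory diverges for the $Q$-fold quasipatterns of the cubic Swift–Hohenberg equation, as anticipated in [4], and we have found the ratio of successive coefficients to within a constant factor. For $Q=8$, 10 and 12 this ratio grows like $(n/\log n)^4$, and for $Q=14$ like $(n/\log n)^8$. The signs given by (23) agree with all those tabulated in [4] for $Q=8$, 10 and 12.

The proof also suggests why the divergence is hard to see numerically. By (18) and the argument leading to (16), almost all of $h_n$ comes from trees whose wavevectors are combinations of only $O(n/\log n)$ of the original ones. The smallest divisors available at order $n$ thus contribute very little at that order. A mode becomes important only after its divisor has been repeated many times, and this is consistent with the plateaus reported in [4].

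Several questions remain. We have not evaluated the constants in (4), or proved that the signs alternate from $A_3$ onwards. We have not excluded a null set of exceptional values of $\chi$. Finally, although the Borel transform is entire, we have no bound on its growth that would allow it to be inverted by a Laplace integral, so our results do not replace the existence proof in [6].

## Appendix: reversion of the series

Here we derive (23) from (20). The argument is of the type used by Bender [16] for series with rapidly growing coefficients. Let $|a_1|,|a_2|\le1$, and let $g$ be the series without constant term that satisfies
$$g=t^{-1}G\big(t(1-a_1g),\,t(1-a_2g)\big).$$
This covers both cases needed in section 6. We show that $g_n=h_n(1+O(n^{-2}))$.

Write $(h^r)_n$ for the coefficient of $t^n$ in $h^r$. With $C_2$ equal to $e^3$ times the constant in (20), we have
$$(h^r)_n\le r!\,(C_2/n^3)^{r-1}h_n\qquad(r,n\ge1).\tag{A.1}$$
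This is trivial for $r=1$. If $n$ is split into $r+1$ positive parts, one part is at most $n/(r+1)$, so
$$(h^{r+1})_n\le(r+1)\sum_{1\le j\le n/(r+1)}h_j\,(h^r)_{n-j}.$$
For these $j$ we have $(n-j)^{-3(r-1)}\le e^3n^{-3(r-1)}$. Applying (A.1) for $r$, and then (20), gives (A.1) for $r+1$.

Let $\psi$ be the series without constant term that satisfies
$$\psi=t^{-1}G\big(t(1+\psi),t(1+\psi)\big)=(1+\psi)\,h\big(t(1+\psi)\big).$$
The difference $g_n-h_n$ is a polynomial in $g_1,\dots,g_{n-1}$. Because $G$ has non-negative coefficients, the coefficients of this polynomial are bounded in modulus by those of the corresponding polynomial for $\psi_n-h_n$. By induction, $|g_n-h_n|\le\psi_n-h_n$, and in particular $|g_n|\le\psi_n$.

The series $Y=t(1+\psi)$ satisfies $Y=t/(1-h(Y))$. By Lagrange inversion, $(n+1)\psi_n$ is the coefficient of $t^n$ in $(1-h)^{-n-1}$. Therefore
$$\psi_n-h_n=\sum_{r=2}^n\frac{(n+2)\cdots(n+r)}{r!}(h^r)_n\le h_n\sum_{r=2}^n\Big(\frac{2C_2}{n^2}\Big)^{r-1}=O(n^{-2})\,h_n,$$
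as required.

Finally, by (9), $(-1)^nA_{2n+1}$ is the coefficient of $t^n$ in $\sqrt{1-g/\beta}$. The Taylor coefficients of $\sqrt{1-s}$ have modulus at most one, and $|g_j|\le Ch_j$ for all $j$. Using (A.1), and $r!\le n^{r-1}$ for $r\le n$, we obtain
$$\Big|(-1)^nA_{2n+1}+\frac{g_n}{2\beta}\Big|\le\sum_{r=2}^nC^r(h^r)_n\le h_n\sum_{r=2}^nC^r\Big(\frac{C_2}{n^2}\Big)^{r-1}=O(n^{-2})\,h_n.$$
This is (23).
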